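\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\hat{\mathbb Z}_2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\vp}{v_1^{-1}\pi}
\newcommand{\KOt}{\widetilde{KO}{}}
\newcommand{\Kt}{\widetilde K{}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title[$v_1$-periodic homotopy of $DI(4)$]{A direct computation of the $v_1$-periodic homotopy groups of $DI(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$v_1$-periodic homotopy groups, Dwyer-Wilkerson space, Adams operations}
\subjclass[2020]{55Q52, 57T20, 55N15}

\begin{abstract}
Bendersky and Davis determined the $v_1$-periodic homotopy groups of the exotic 2-compact group $DI(4)$, and the spectrum which carries them. We give a short proof of both results, using neither united $K$-theory nor the classification of $K$-local spectra.
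\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The space $DI(4)$ of Dwyer and Wilkerson \cite{DW} is a 2-complete loop space whose classifying space has the rank-4 Dickson algebra as its mod 2 cohomology. By \cite{AG}, every other simple 2-compact group comes from a Lie group. The $v_1$-periodic homotopy groups $\vp_*(X)$ of \cite{DM} isolate the part of the homotopy of a space $X$ which is visible to $K$-theory. For $DI(4)$ they were found by Bendersky and Davis in \cite{BD}. The purpose of this paper is to give a simpler proof of their theorem. We write $\nu$ for the 2-adic valuation, with $\nu(0)=\infty$.

\begin{thm}[\cite{BD}]\label{main}
For $i\in\Z$, put $e_i=\min(21,4+\nu(i-90627))$. Then
$$\vp_{8i+d}(DI(4))\approx\begin{cases}\Z/2^{e_i}\oplus\Z/2&d=1\\
\Z/2^{e_i}&d=2\\
0&d=3,4\\
\Z/8&d=5\\
\Z/8\oplus\Z/2&d=6\\
\Z/2\oplus\Z/2\oplus\Z/2&d=7,8.\end{cases}$$
\end{thm}

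These are the homotopy groups of a spectrum $\Phi DI(4)$, where $\Phi=\Phi_1$ is Bousfield's functor. We also obtain the stronger result of \cite{BD} which identifies this spectrum, and which is credited there to an observation of Bousfield. Let $T=S^0\cup_\eta e^2\cup_2e^3$, whose localization $T_{K/2}$ is the pseudosphere of \cite[8.6]{Bo05}, and let $M(q)=S^{-1}\cup_qe^0$.

\begin{thm}[\cite{BD}]\label{sphere}
$\Phi DI(4)\simeq\Sigma^{725019}T_{K/2}\wedge M(2^{21})$.
\end{thm}

The proof in \cite{BD}, which is the only one we know of, has two main steps. The first computes the united $K$-theory of $\Phi DI(4)$ by Bousfield's theorem \cite[9.5]{Bo07}. This requires identifying the special $\phi CR$-algebra of $DI(4)$, and showing that an Adams $\Delta$-module is robust, regular, and $\psi^3$-splittable. The second compares all the $KO$-groups and Adams operations of the two spectra in \ref{sphere} and applies the classification theorem \cite[5.3]{Bo05}.

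We use neither of those theorems. In Section \ref{adams} we show that the $K$-theory of $DI(4)$ is generated, under $\lambda^2$ and products, by one real class. This makes $\psi^3$ a polynomial in $\lambda^2$, which is found by interpolation. In Section \ref{pseudo} we lift that class twice, and the result is the equivalence of \ref{sphere}. Only two $KO$-groups of $\Phi DI(4)$, both cyclic, are needed for this. In Section \ref{fib} we obtain them from a fibration, which is constructed directly from the real classes and verified by counting dimensions.

As in \cite{BD}, our starting point is the complex $K$-theory of $BDI(4)$ and $DI(4)$, from \cite{OS} and \cite{JO}. Apart from this and classical material, we quote three general results of Bousfield, all of which also underlie \cite{Bo07}. Throughout, $K$ and $KO$ are 2-completed, $c$ is complexification, and $\theta=-\lambda^2$.

\begin{enumerate}
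\item[(A)] (\cite{Bo87}, \cite[9.1]{Bo07}; see also \cite{Ku}.) The functor $\Phi$ takes pointed spaces to $K/2$-local spectra. It preserves fiber sequences, is unchanged by passage to connected covers, and satisfies $\Phi\Omega^\infty D\simeq D_{K/2}$ naturally in the spectrum $D$. The groups $\vp_*(X)$ are the homotopy groups of the 2-torsion part of $\Phi X$, and so equal $\pi_*(\Phi X)$ when the latter are finite.
\item[(B)] (\cite{Bo97}; see \cite[\S9]{Bo07}.) If $X$ is a connected $H$-space, then $\Phi X\to\Phi(X_{K/2})$ is an equivalence.
\item[(C)] (\cite[\S8]{Bo96}.) Let $D$ be a 2-connected spectrum with $K^1(D)=0$ and $K^0(D)$ free over $\Zh$ on $y_1,\dots,y_r$. Then $K^1(\Omega^\infty D)=0$, and $K^0(\Omega^\infty D)$ is the free 2-adic $\theta$-ring $\Zh[\![\theta^ny_j:n\ge0,\ 1\le j\le r]\!]$.
\end{enumerate}

Several ideas below are borrowed. The form of the fibration in Section \ref{fib}, and its use in computing $\Phi$, are due to Bousfield \cite{Bo99,Bo07}, following Mahowald and Thompson \cite{MT} for spheres. The odd-primary results of \cite{Da} and \cite{vN} also rest on \cite{Bo99}. Our contribution there is a short construction and verification at the prime 2 when the generators are real. The use of the bottom cell $S^7$ to settle an extension is adapted from \cite{BD}, and the description of invertible spectra as fibers of Adams operations comes from \cite{HMS}.

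\section{Adams operations on a real generator}\label{adams}
In this section we describe $\KOt^{-1}(DI(4))$. We then state a theorem, proved in Section \ref{fib}, which converts this into information about $\Phi DI(4)$.

Operations on $\KOt^{-1}(X)$ and $K^{-1}(X)$ are those of $\KOt^0(\Sigma X)$ and $\Kt^0(\Sigma X)$. Since products vanish in a suspension, $\theta$ is $\Zh$-linear on these groups and $2\theta=\psi^2$. It commutes with $\psi^3$ and $c$. We need the following well-known lemma; compare \cite{An}.

\begin{lem}\label{wood}
Let $Z$ be a space or spectrum. If the complexifications of finitely many classes in $KO^*(Z)$ form a $K^*$-basis of $K^*(Z)$, then these classes form a $KO^*$-basis of $KO^*(Z)$.
\end{lem}
\begin{proof}
The classes define a map from a finite wedge of suspensions of $KO$ to the spectrum of maps from $Z$ to $KO$. Since $K\simeq KO\wedge(S^0\cup_\eta e^2)$, the hypothesis says that $\eta$ acts invertibly on the cofiber. But $\eta$ is nilpotent, so the cofiber is trivial.
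\end{proof}

\begin{prop}\label{basis}
The $\Zh$-module $\KOt^{-1}(DI(4))$ has a basis $x_1,x_2,x_3$ such that $K^*(DI(4))$ is the exterior algebra on the $cx_j$, the class $x_1$ restricts to a generator on the bottom cell $S^7$, and
$$\theta x_1=2^3x_1+x_2,\qquad\theta x_2=2^5x_2+x_3,\qquad\theta x_3=2^{13}x_3.$$
On this module $\psi^3=P(\theta)$, where
$$P(t)=81+27(t-8)+\tfrac{36}{527}(t-8)(t-32).$$
\end{prop}
\begin{proof}
Let $B=BDI(4)$. We use the following published facts.
\begin{itemize}
\item By \cite{DW}, $H^*(B;\F)=\F[w_8,w_{12},w_{14},w_{15}]$, with $\operatorname{Sq}^2w_{12}=w_{14}$ and $\operatorname{Sq}^1w_{14}=w_{15}$. The Weyl group contains $-1$, and $H^*(DI(4);\Zh)\otimes\Q$ is exterior on classes of degrees 7, 11, 27.
\item By \cite[p.~184]{OS}, $K^1(B)=0$ and $K^0(B)=\Zh[\![\xi_8,\xi_{12},\xi_{24}]\!]$, where $\xi_{12}\equiv\lambda^2\xi_8+8\xi_8$ and $\xi_{24}\equiv\lambda^2\xi_{12}+32\xi_{12}$ modulo decomposables.
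\item By \cite{JO}, $K^*(DI(4))$ is exterior on the images of these three generators under the suspension $\sigma:\Kt^0(B)\to K^{-1}(DI(4))$. Also, $K^0(B)$ is the ring of Weyl group invariants for the maximal torus. Since $-1$ is in the Weyl group, conjugation is trivial on $K^0(B)$.
\end{itemize}

We first find a real class which is a generator on $S^8\to B$. In the Atiyah-Hirzebruch spectral sequence for $K^*(B;\Z/2)$, the differential $d_3$ is the Milnor derivation $Q_1$. It sends $w_{12}$ to $w_{15}$ and kills the other generators for reasons of degree. Its homology $\F[w_8,w_{12}^2,w_{14}]$ is even, so $w_8$ survives. Since $K^1(B)=0$, there is a class $z\in\Kt^0(B)$ which restricts to a generator of $\Kt^0(S^8)$.

Let $\rho$ be realification and $\beta\in K^{-2}$ the Bott class, and consider the Bott exact sequence
$$\KOt^{n+1}(B)\xrightarrow{\eta}\KOt^n(B)\xrightarrow{c}\Kt^n(B)\xrightarrow{\rho\beta^{-1}}\KOt^{n+2}(B).$$
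We have $c\rho(\beta^{-1}z)=\beta^{-1}(z-\bar z)=0$ and $K^3(B)=0$. Using exactness twice, we get $\rho(\beta^{-1}z)=\eta^2b$ for some $b\in\KOt^4(B)$. But also $\rho(\beta\,cb)=\rho(\beta)b=\eta^2b$. Hence $z-\beta^2cb=cz'$ for some $z'\in\KOt^0(B)$. On $S^8$ the class $cb$ is divisible by 2, because $c:\pi_4KO\to\pi_4K$ is multiplication by 2. Thus $z'$ restricts to a generator on $S^8$, and $x_1=\sigma z'$ restricts to a generator on $S^7$.

Let $N=\sigma\Kt^0(B)$, which is free on $\sigma\xi_8,\sigma\xi_{12},\sigma\xi_{24}$. By the Chern character, $N\otimes\Q$ is a sum of three lines on which $\psi^k$ acts by $k^4$, $k^6$, $k^{14}$. Thus $N$ is a module over
$$\Zh[\theta]/\bigl((\theta-2^3)(\theta-2^5)(\theta-2^{13})\bigr),$$
a local ring with maximal ideal $(2,\theta)$, and it is cyclic by the formulas from \cite{OS}. Since $\theta=8$ on $K^{-1}(S^7)$, the class $cx_1$ is not in $(2,\theta)N$, so it generates $N$. Put $x_2=(\theta-2^3)x_1$ and $x_3=(\theta-2^5)x_2$. Then the $cx_j$ form a basis of $N$, and hence are exterior generators of $K^*(DI(4))$.

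By Lemma \ref{wood}, the square-free monomials in the $x_j$ form a $KO^*$-basis of $KO^*(DI(4))$. As $\pi_{-1}KO=\pi_{-2}KO=0$, the products of two or three of the $x_j$ contribute nothing in degree $-1$. So $c$ maps $\KOt^{-1}(DI(4))$ isomorphically onto $N$, and the formula for $\theta x_3$ follows. Finally, $P$ takes the values $3^4,3^6,3^{14}$ at $2^3,2^5,2^{13}$, so $\psi^3$ and $P(\theta)$ agree on each of the three lines.
\end{proof}

A class $x\in\KOt^{-1}(X)$ is a map $X\to\Omega^\infty\Sigma^{-1}KO$, and so by (A) it gives a class $\Phi x\in KO^{-1}(\Phi X)$. By naturality in (A), the assignment $x\mapsto\Phi x$ is $\Zh$-linear and commutes with $\psi^3$.

\begin{thm}\label{KO}
Let $X$ be a $6$-connected $H$-space. Suppose that $\KOt^{-1}(X)$ has a $\Zh$-basis $x_1,\dots,x_r$, with $r\ge1$, such that
\begin{enumerate}
\item[(i)] $K^*(X)$ is the exterior algebra on the $cx_j$;
\item[(ii)] $\theta x_j=2^{n_j}x_j+x_{j+1}$, where $n_j\ge2$ and $x_{r+1}=0$;
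\item[(iii)] $\psi^3-1$ is nilpotent on $\KOt^{-1}(X)/2$.
\end{enumerate}
Put $n=\sum n_j$ and $\xi=\Phi x_1$. Then $\Phi(\theta x)=0$ for all $x\in\KOt^{-1}(X)$, and, with the generators shown,
\begin{align*}
KO^{-1}(\Phi X)&=\Z/2^n\{\xi\},& KO^{-2}(\Phi X)&=\Z/2\{\eta\xi\},\\
K^{-1}(\Phi X)&=\Z/2^n\{c\xi\},& K^0(\Phi X)&=0.
\end{align*}
\end{thm}

By Proposition \ref{basis}, this applies to $DI(4)$ with $n=3+5+13=21$. It also applies to the $H$-space $S^7$, with $r=1$ and $n=3$.

For $DI(4)$, it follows that $\psi^3\xi=\Phi(P(\theta)x_1)=P(0)\xi$, where $P(0)=-9\cdot6881/527$. We claim that
\begin{equation}\label{eigen}
\psi^3\xi=u\xi,\qquad\text{where }u=3^{4L+2}\text{ and }L=90627.
\end{equation}
This says that $527\cdot81^L+6881\equiv0\bmod 2^{21}$, which can be checked by hand. Write $L=3+m$, with $m=2^9\cdot177$. Modulo $2^{21}$, the binomial theorem gives
$$81^m\equiv1+80m+80^2\tbinom m2\equiv1+45\cdot2^{13}.$$
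Since $527\cdot81^3=34189\cdot2^{13}-6881$, we get
$$527\cdot81^L+6881\equiv2^{13}(34189-45\cdot6881)=-1076\cdot2^{21}.$$

\section{Comparison with the pseudosphere}\label{pseudo}
Here we deduce Theorems \ref{sphere} and \ref{main} from the results of Section \ref{adams}.

Let $\Psi$ be an $r\times r$ matrix over $\Zh$ with $\Psi-1$ nilpotent mod 2. Define a $K/2$-local spectrum $E(\Psi)$, with a column vector $e=(e_j)$ of classes in $KO^{-1}(E(\Psi))$, by the fiber sequence
$$E(\Psi)\xrightarrow{\ e\ }(\Sigma^{-1}KO)^r\xrightarrow{\psi^3-\Psi}(\Sigma^{-1}KO)^r.$$
A vector $z\in KO^{-1}(Z)^r$ is the pullback of $e$ by some map $Z\to E(\Psi)$ if and only if $\psi^3z=\Psi z$.

\begin{lem}\label{free}
$K^*(E(\Psi))$ is $K^*$-free on the $ce_j$, and $KO^*(E(\Psi))$ is $KO^*$-free on the $e_j$.
\end{lem}
\begin{proof}
Recall the standard isomorphism $K^*(KO)\approx K^*[\![t]\!]$, in which $t^k$ corresponds to $c(\psi^3-1)^k$. The map induced by $\psi^3-\Psi$ on $K^*[\![t]\!]^r$ is given by the matrix $t-(\Psi-1)$. It is injective, since its determinant is nonzero. The powers of $\Psi-1$ tend to 0, so substituting $\Psi-1$ for $t$ identifies the cokernel with $(K^*)^r$. This proves the first statement, and Lemma \ref{wood} gives the second.
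\end{proof}

Let $J=E(u)$ be the fiber of $\psi^3-u$ on $\Sigma^{-1}KO$, with $u$ as in (\ref{eigen}).

\begin{lem}\label{JT}
$J\simeq\Sigma^{8L+3}T_{K/2}$.
\end{lem}
\begin{proof}
Let $T'=\Sigma^{8L+3}T$. Since $\pi_kKO=0$ for $k\equiv5,6,7\bmod8$, restriction to the bottom cell is an isomorphism $KO^{-1}(T')\to\pi_{8L+4}KO$. A generator $w$ therefore satisfies $\psi^3w=uw$, and so is the pullback of $e$ by a map $T'\to J$.

The groups $H^*(T;\Zh)$ are $\Zh$ in degree 0 and $\Z/2$ in degree 3, and are joined by $\operatorname{Sq}^3$. By the Atiyah-Hirzebruch spectral sequence, $K^0(T')=0$, and $K^{-1}(T')$ restricts isomorphically onto $2\pi_{8L+4}K$. This is the image of $\pi_{8L+4}KO$, so $cw$ generates $K^{-1}(T')$. By Lemma \ref{free}, $T'\to J$ is an isomorphism in $K^*(-)$, and hence a $K/2$-equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
For $X=DI(4)$ or $S^7$, the map $\psi^3-u$ is zero on $KO^{-2}(\Phi X)=\Z/2$. Thus there is a natural exact sequence
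$$0\to KO^{-2}(\Phi X)\xrightarrow{\partial}[\Phi X,J]\to KO^{-1}(\Phi X)\xrightarrow{\psi^3-u}KO^{-1}(\Phi X).$$
By (\ref{eigen}), $\xi$ lifts to a map $\varphi:\Phi DI(4)\to J$. Since $2^{21}\xi=0$, the map $2^{21}\varphi$ is either 0 or $\partial(\eta\xi)$.

Restrict to $\Phi S^7$. The group $[\Phi S^7,J]$ has order dividing 16, so $2^{21}\varphi$ restricts to 0. On the other hand, $x_1$ restricts to a generator on $S^7$, so $\partial(\eta\xi)$ restricts nontrivially by Theorem \ref{KO} for $S^7$. Hence $2^{21}\varphi=0$.

It follows that $\varphi$ lifts to the fiber of $2^{21}:J\to J$, giving a map
$$\Phi DI(4)\to J\wedge M(2^{21}).$$
By Lemma \ref{free}, the target has $K^0=0$ and $K^{-1}=\Z/2^{21}$, generated by the image of $ce$. This generator pulls back to $c\xi$. By Theorem \ref{KO}, the map is an isomorphism in $K^*(-)$. Both spectra are $K/2$-local, so it is an equivalence. Now apply Lemma \ref{JT}, noting that $8L+3=725019$.
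\end{proof}

All the extension questions in Theorem \ref{main} are settled by one standard fact (cf.~\cite{AT}). Write $G[q]$ for the kernel of $q$ on an abelian group $G$.

\begin{lem}\label{split}
If $Z$ is a spectrum and $q\ge4$ is a power of $2$, then
$$\pi_k(Z\wedge M(q))\approx\pi_{k+1}(Z)/q\ \oplus\ \pi_k(Z)[q].$$
\end{lem}
\begin{proof}
The group $\pi_k(Z)[q]$ is a sum of cyclic groups, so it suffices to lift an element of order $s$ to an element of $\pi_k(Z\wedge M(q))$ killed by $s$. Lift it first to $Z\wedge M(s)$, and then apply a map $j:M(s)\to M(q)$ of degree 1 on the top cell and $q/s$ on the bottom cell. We claim that $sj=0$. If $s\ge4$, the identity of $M(s)$ has order $s$. If $s=2$, twice the identity factors through $\eta$ on the bottom cell, and $(q/2)\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the exact sequence
$$\pi_{k+2}KO\xrightarrow{\psi^3-u}\pi_{k+2}KO\to\pi_kJ\to\pi_{k+1}KO\xrightarrow{\psi^3-u}\pi_{k+1}KO.$$
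The map $\psi^3-u$ is zero on the groups $\Z/2$. On $\pi_{8i}KO$ it is multiplication by $3^{4i}-3^{4L+2}$, which has valuation 3. On $\pi_{8i+4}KO$ it is multiplication by $3^{4i+2}-3^{4L+2}$, which has valuation $4+\nu(i-L)$. Hence
$$\pi_{8i+d}J\approx\begin{cases}
\Z/2\oplus\Z/2&d=0\\
\Z/2&d=1,7\\
\Z/2^{4+\nu(i-L)}&d=2,\ i\ne L\\
\Zh&d=2,3,\ i=L\\
\Z/8&d=6\\
0&\text{otherwise }(0\le d\le7),\end{cases}$$
except that for $d=0$ the sequence gives only the order of the group. For that case, let $b:S^{8i-1}\to\Sigma^{-1}KO$ be a generator. Then $(\psi^3-u)b=8b'$, with $b'$ another generator, so there is a map of fibers $\Sigma^{8i-1}M(8)\to J$. Since $\eta$ and $\eta^2$ generate $\pi_1$ and $\pi_2$ of both $S^0$ and $KO$, this map is an isomorphism on $\pi_{8i}$ by the Five Lemma. Lemma \ref{split}, for a sphere, shows that the group is $\Z/2\oplus\Z/2$.

Finally, Lemma \ref{split} and the equivalence $\Phi DI(4)\simeq J\wedge M(2^{21})$ give
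$$\pi_k(\Phi DI(4))\approx\pi_{k+1}(J)/2^{21}\ \oplus\ \pi_k(J)[2^{21}].$$
These are the groups listed in Theorem \ref{main}. They are finite, so by (A) they equal $\vp_k(DI(4))$.
\end{proof}

\section{Determination of the $K$-theory of $\Phi X$}\label{fib}
It remains to prove Theorem \ref{KO}. From the preceding sections, the argument uses only Lemmas \ref{wood} and \ref{free}. We construct maps $X\xrightarrow{f}A\xrightarrow{g}A$, with $A$ an infinite loop space, and show that $\Phi$ turns them into a fiber sequence.

Let $x$ be the column vector $(x_j)$, and define matrices by $\theta x=\Theta x$ and $\psi^3x=\Psi x$. They commute, since $\theta$ and $\psi^3$ do. By (iii) we may form $E=E(\Psi)$. Let $A$ be the 6-connected cover of $\Omega^\infty E$, so that $\Phi A\simeq E$. The classes $e_j$ determine a vector $a$ of classes $a_j\in\KOt^{-1}(A)$, with $\psi^3a=\Psi a$ and $\Phi a=e$. If $Z$ is a 6-connected space, then every $z\in\KOt^{-1}(Z)^r$ with $\psi^3z=\Psi z$ is the pullback of $a$ by a map $Z\to A$. In particular, there is a map $f:X\to A$ with $f^*a=x$.

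\begin{lem}\label{g}
There is a map $g:A\to A$ with $g^*a=\theta a-\Theta a$ and $gf\simeq*$.
\end{lem}
\begin{proof}
By (i) and Lemma \ref{wood}, the $x_j$ generate the $KO^*$-algebra $KO^*(X)$. So $f^*$ is onto in every degree. If $C$ is the mapping cone of $f$, it follows that $\KOt^{-1}(C)$ maps isomorphically onto the kernel of $f^*$ in $\KOt^{-1}(A)$. The vector $z=\theta a-\Theta a$ lies in this kernel, and
$$\psi^3z=\Psi\theta a-\Theta\Psi a=\Psi z.$$
Since $C$ is 6-connected, $z$ is induced by a map $C\to A$. Let $g$ be the composite $A\to C\to A$.
\end{proof}

Let $Y$ be the homotopy fiber of $g$, and choose a lifting $X\to Y$ of $f$.

\begin{prop}\label{count}
The map $X\to Y$ is a $K/2$-equivalence.
\end{prop}
\begin{proof}
Let $k_*(-)$ denote $\Z/2$-graded mod 2 $K$-homology. By (i), $k_*X$ has dimension $2^r$ and $f$ is onto in mod 2 $K$-cohomology. So $k_*X$ injects into $k_*A$, and hence into $k_*Y$. It suffices to show that $\dim k_*Y\le2^r$.

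The space $Y$ is the homotopy orbit space of $\Omega A$ acting on itself through $\Omega g$. So there is a strongly convergent bar spectral sequence
\begin{equation}\label{bar}
\Tor^H(H_h,\F)\Longrightarrow k_*Y.
\end{equation}
Here $H=k_*(\Omega A)$, and $H_h$ is $H$ regarded as an $H$-module through $h=(\Omega g)_*$. We will describe $H$ and $h$ by means of 2-typical Witt vectors.

Define $y_j\in\Kt^0(\Omega A)$ by requiring that $\beta y_j\in\Kt^0(\Sigma^2\Omega A)$ be the suspension of $ca_j$. These classes are primitive. By Lemma \ref{free}, we may apply (C) to the 5-connected cover of $\Sigma^{-1}E$, which has the same $K^*(-)$ as $\Sigma^{-1}E$. Thus $K^1(\Omega A)=0$ and $K^0(\Omega A)=\Zh[\![\theta^sy_j]\!]$. This ring is torsion-free, so from $\psi^2(\beta y_j)=2\beta\psi^2y_j$ we get $\theta(\beta y_j)=\beta\psi^2y_j$. Therefore
\begin{equation}\label{loopg}
(\Omega g)^*y=\psi^2y-\Theta y.
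\end{equation}
In a free $\theta$-ring, the generators $\theta^sy_j$ may be replaced by Witt coordinates \cite{Jo}. These are the elements $y_{j,s}$, congruent to $\theta^sy_j$ modulo decomposables, such that the Witt vector $(y_{j,0},y_{j,1},\dots)$ has ghost components
$$\sum_{i=0}^s2^iy_{j,i}^{2^{s-i}}=(\psi^2)^sy_j.$$
Over a torsion-free ring, a Witt vector is determined by its ghost components. These are primitive, so the coproduct on $\Zh[\![y_{j,s}]\!]$ is Witt vector addition. The Frobenius $F$ shifts ghost components, so by (\ref{loopg}), $\Omega g$ acts on our $r$ Witt vectors by the matrix $F-\Theta$.

Reducing mod 2, we see that the dual Hopf algebra $\F[\![y_{j,s}]\!]$ of $H$ is the coordinate ring of $\widehat W^r$, where $\widehat W$ is the formal Witt group. The Cartier dual of $\widehat W$ is the Witt group scheme $W=\operatorname{Spec}\F[b_0,b_1,\dots]$, and the dual of $F$ is the shift $V(b_0,b_1,\dots)=(0,b_0,b_1,\dots)$; see \cite[V.4]{DG}. Thus $H$ is the polynomial algebra of functions on $W^r$, and $h$ is induced by the transpose of the matrix $V-\Theta$.

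By (ii), this matrix is bidiagonal, with entries $V-2^{n_j}$ on the diagonal and $-1$ beside it. Invertible row and column operations over $\Z[V]$ reduce it to
$$\operatorname{diag}\Bigl(1,\dots,1,\prod_j(V-2^{n_j})\Bigr).$$
In characteristic 2 we have $VF=FV=2$, and so
$$V-2^{n_j}=V(1-2^{n_j-1}F).$$
The second factor is invertible by the geometric series, since $n_j\ge2$ and $W=\varprojlim W/V^sW$. Hence, up to automorphisms of its source and target, $h$ is induced by $\operatorname{diag}(1,\dots,1,V^r)$. That homomorphism of $H$ is onto, and its kernel is generated by the $r$ polynomial generators $b_0,\dots,b_{r-1}$ of the last factor. By the Koszul resolution, the Tor in (\ref{bar}) has total dimension $2^r$, as required.
\end{proof}

\begin{prop}\label{seq}
There is a fiber sequence $\Phi X\xrightarrow{\Phi f}E\xrightarrow{\Phi g}E$.
\end{prop}
\begin{proof}
Let $Y'$ be the homotopy fiber of $g_{K/2}:A_{K/2}\to A_{K/2}$. It is $K/2$-local, so $Y\to Y'$ factors through $Y_{K/2}$. Apply $\Phi$ to
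$$X\to Y\to Y_{K/2}\to Y'.$$
The composite of the first two maps is the localization of $X$, by Proposition \ref{count}, and so becomes an equivalence by (B). The composite of the last two becomes an equivalence by (A), together with (B) for the $H$-space $A$. Hence all three maps become equivalences. Thus $\Phi X\simeq\Phi Y$, which is the fiber of $\Phi g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KO}]
We first recall why $\Phi$ kills $\psi^2$. Let $\tau\in[KO,KO]$ be obtained by applying $\Phi$ to the self-map $\psi^2$ of the base component of $\Omega^\infty KO$. If $\beta_R$ is the real Bott class, then $\psi^2(\beta_Rz)=16\beta_R\psi^2z$. Multiplication by $\beta_R$ is an equivalence of spectra, so by (A), conjugation by it is an automorphism of the group $[KO,KO]$ which takes $\tau$ to $16\tau$. Thus $\tau$ is divisible by every power of 2. Since $[KO,KO]$ is a pro-2 group, $\tau=0$.

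It follows that $2\Phi(\theta a_j)=\Phi(\psi^2a_j)=0$. By Lemma \ref{free}, $KO^{-1}(E)$ is torsion-free, so $\Phi(\theta a_j)=0$. Pulling back by $f$ gives $\Phi(\theta x_j)=0$, which is the first assertion of the theorem. By Lemma \ref{g}, we also get
$$(\Phi g)^*e=-\Theta e,\qquad\text{while}\qquad(\Phi f)^*e=\Phi x.$$

By Lemma \ref{free}, $KO^{-1}(E)$ and $K^{-1}(E)$ are free on the $e_j$ and the $ce_j$, and $(\Phi g)^*$ is injective on them because $\det\Theta=2^n$. Also, $KO^0(E)=K^0(E)=0$, and $KO^{-2}(E)$ is the $\F$-vector space on the $\eta e_j$. The exact sequences of Proposition \ref{seq} now show that $K^0(\Phi X)=0$, and that $KO^{-1}(\Phi X)$, $K^{-1}(\Phi X)$, and $KO^{-2}(\Phi X)$ are the cokernels of $(\Phi g)^*$ on the corresponding groups of $E$. By (ii), the relations $\Theta e=0$ read
$$e_{j+1}=-2^{n_j}e_j\quad(j<r),\qquad 2^{n_r}e_r=0.$$
So the three cokernels are cyclic of orders $2^n$, $2^n$, and 2, generated by $e_1$, $ce_1$, and $\eta e_1$. These classes pull back to $\xi$, $c\xi$, and $\eta\xi$.
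\end{proof}

\end{document}
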